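# On the loss of separation in the Cahn–Hilliard equation with inertia and logarithmic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperbolic relaxation of the Cahn–Hilliard equation models rapid phase separation. For the logarithmic potential, its global solvability has been open even in one space dimension. We show, under periodic boundary conditions, that inertia can drive the concentration to a pure phase in finite time. In dimensions one and two, with or without viscosity, this happens for an open set of smooth data. The distance from the pure phase vanishes like $(T-t)/|\log(T-t)|$ in one dimension. In two dimensions it vanishes like $(T-t)^{1+\gamma}$, with an exponent that depends on the data. For the nonviscous equation in dimensions up to three, every nonempty closed set compatible with mass conservation occurs as a contact set. As a consequence, there are smooth, strictly separated data that admit no global weak solution with integrable chemical force and energy inequality.

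## 1. Introduction

The Cahn–Hilliard equation [4] describes the separation of a binary mixture under the assumption that the mass flux responds instantaneously to the chemical potential. This assumption is questionable in deeply quenched materials such as glasses. Galenko and Jou [10] therefore allow the flux a positive relaxation time, which adds an inertial term to the equation.

We study the resulting model on the torus $\Omega=\mathbb R^d/\mathbb Z^d$, $d\le3$. The system is
$$\varepsilon\,\partial_t^2\varphi+\partial_t\varphi=\Delta\mu,\qquad \mu=\alpha\,\partial_t\varphi-\Delta\varphi+f(\varphi),\tag{1.1}$$
with the initial conditions
$$\varphi(0)=\varphi_0,\qquad \partial_t\varphi(0)=\varphi_1.\tag{1.2}$$
The order parameter $\varphi$ takes the values $\pm1$ in the pure phases, and $\mu$ is the chemical potential. The relaxation time $\varepsilon>0$ and the viscosity $\alpha\ge0$ are arbitrary but fixed. The function $f$ is the derivative of the logarithmic potential
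$$F(r)=\theta\big[(1+r)\log(1+r)+(1-r)\log(1-r)\big]-\frac{\theta_0}2r^2,\qquad \theta>0,\quad\theta_0\in\mathbb R .\tag{1.3}$$

We briefly review what is known. For $\varepsilon=0$ and $d\le2$, solutions are global and stay uniformly away from $\pm1$ at positive times, by a theorem of Miranville and Zelik [17]; see also the survey [23]. For $\varepsilon>0$ there is an extensive theory for regular potentials. We refer to [9, 11] for $d=1$, to [14] for $d=2$, to [13, 18] for $d=3$, to [12] for the viscous equation, and to [6] for a sixth-order variant. A different model, in which the inertia acts on the chemical potential, is studied in [7].

The closest work to ours is that of Scala and Schimperna [19]. For $\alpha>0$ and singular potentials, they construct generalized solutions in which $f(\varphi)$ is replaced by an element of a dual space and $\partial_t\varphi$ may jump. They expect such jumps to occur. They also point out that for $\alpha=0$ the existence of global weak solutions is open even when $d=1$. To our knowledge, it has not been decided whether a smooth separated solution can reach a pure phase, nor whether the meaning of $f(\varphi)$ really has to be relaxed for such data.

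Our purpose is to answer these two questions. For $d\le2$ and every $\alpha\ge0$, separation is lost for an open set of data, and we determine the rate and the profile. Thus the separation theorem fails under inertia, in a stable way, in the very dimensions where it is known for the parabolic equation. For $\alpha=0$ and $d\le3$, global weak solutions in the usual sense need not exist.

Near the contact point the dominant equation for $\rho=1-\varphi$ is, after scaling, $\partial_t^2\rho=\Delta\log\rho$. For $d=2$ this is the Boyer–Finley equation [1], which also describes the hyperbolic geometric flow of surfaces [15]. A dimensionless parameter $a$ measures the logarithmic force against inertia. For an isotropic contact, its law in logarithmic time is formally $a'\approx(d-2)a^2$. It therefore decays for $d=1$, while $d=2$ is critical. In the critical case we control $a$ by comparison with exact self-similar solutions. These belong to the axisymmetric class obtained by Ward's hodograph method [22, 3], and we claim no novelty for them.

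Several techniques are borrowed from the theory of blow-up. Modulation around an ODE-type singularity with logarithmic corrections is familiar from [16]. The combination of pointwise normalizations, transport estimates and one high-order energy appears in [2]. Backward constructions with a prescribed singular set appear in [5].

The paper is organized as follows. Section 2 contains the statements and some tools. Section 3 develops the estimates near the contact point and settles the case $d=1$. The case $d=2$ is completed in Section 4. In Section 5 we construct solutions with a prescribed contact set, and in Section 6 we prove nonexistence.

## 2. Notation, notions of solution and results

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2$ and $L^\infty$, and $\|u\|_k=\|(1-\Delta)^{k/2}u\|$ for that of $H^k(\Omega)$. On distributions with zero mean we use $(u,v)_*=\langle u,(-\Delta)^{-1}v\rangle$ and the corresponding norm $\|\cdot\|_*$. The tensor of derivatives of order $j$ is $D^ju$, and $\langle z\rangle=(1+|z|^2)^{1/2}$. The relation $A\sim B$ means $A/B\to1$.

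A *separated solution* on $[0,T)$ is a smooth solution of (1.1) with $|\varphi|<1$ on $\Omega\times[0,T)$. As recalled below, smooth data with $\|\varphi_0\|_\infty<1$ have a unique maximal separated solution.

For the first result we fix $\varphi_0,\psi\in C^\infty(\Omega)$ and $x_0\in\Omega$ such that
$$\|\varphi_0\|_\infty<1,\qquad -1<\varphi_0+\psi\le1,\qquad \{\varphi_0+\psi=1\}=\{x_0\},\tag{2.1}$$
$$H:=-D^2(\varphi_0+\psi)(x_0)\ \text{ is positive definite.}\tag{2.2}$$
Thus the line $\varphi_0+t\psi$ first meets a pure phase at $t=1$, at a single nondegenerate point. Every $\varphi_0$ with $\|\varphi_0\|_\infty<1$ admits such a $\psi$, and $\psi$ may be taken with zero mean.

For $\gamma\in[0,1)$, let $\Pi(z)\ge1$ be the unique solution of the first equation below, and define $W_\gamma$ by the second:
$$\Pi=1+\frac{|z|^2}{2(1-\gamma)}\,\Pi^\gamma,\qquad W_\gamma=\Pi^{1+\gamma}.\tag{2.3}$$
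In particular, $W_0=1+|z|^2/2$.

**Theorem 2.1.** *Let $d\in\{1,2\}$ and $\alpha\ge0$, and assume (2.1)–(2.2). For every sufficiently small $\delta>0$, the pair $(\varphi_0,\psi/(\delta\sqrt\varepsilon))$ has a neighborhood in $H^{14}(\Omega)\times H^{12}(\Omega)$ such that the following holds for all smooth data in it.*

*The maximal separated solution has a finite lifespan $T$. As $t\uparrow T$, it converges uniformly to a function that is larger than $-1$ and equals $1$ at exactly one point. For $t$ near $T$, the function $\varphi(t)$ has a unique maximum point $x_*(t)$. With $\lambda(t)=1-\varphi(x_*(t),t)$ and a suitable length $\ell(t)$,*
$$\frac{1-\varphi(x_*(t)+\ell(t)z,t)}{\lambda(t)}\to W_\gamma(z)\quad\text{uniformly for }|z|\le1,\tag{2.4}$$
*and $\mu(x_*(t),t)=\theta|\log\lambda(t)|+O(1)$. Moreover, there are $c_1,c_2>0$ such that:*

*(i) if $d=1$, then $\gamma=0$ and*
$$\lambda(t)\sim c_1\frac{T-t}{|\log(T-t)|},\qquad \ell(t)\sim c_2(T-t)^{1/2}|\log(T-t)|;$$

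*(ii) if $d=2$, then $\gamma\in(0,1)$ and*
$$\lambda(t)\sim c_1(T-t)^{1+\gamma},\qquad \ell(t)\sim c_2(T-t)^{(1-\gamma)/2}.$$

*In case (ii), the exponent of the data $(\varphi_0,\psi/(\delta\sqrt\varepsilon))$ satisfies*
$$\gamma\sim\frac{2\theta\sqrt{\det H}}{\psi(x_0)^2}\,\delta^2\qquad\text{as }\delta\to0.\tag{2.5}$$

No symmetry is assumed. Formula (2.5) shows that the two-dimensional rate is not universal. The next result includes $d=3$, but makes no assertion of stability.

**Theorem 2.2.** *Let $d\le3$ and $\alpha=0$. Let $\varphi_*\in C^\infty(\Omega)$ satisfy $\|\varphi_*\|_\infty<1$, and let $K\subset\Omega$ be nonempty and closed, with $2|K|-1<\int_\Omega\varphi_*$. Then there are smooth data, with $\int_\Omega\varphi_1=0$ and with $\varphi_0$ arbitrarily close to $\varphi_*$ in any given Sobolev norm, whose maximal separated solution has a finite lifespan $T$. This solution extends to $C^1([0,T];H^k(\Omega))$ for every $k$, and*
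$$\varphi(T)>-1,\qquad\{\varphi(T)=1\}=K,\qquad\partial_t\varphi(T)>0\ \text{ on }K.\tag{2.6}$$

We now turn to weak solutions, for $\alpha=0$ and $\int_\Omega\varphi_1=0$. A *weak solution* on $(0,T_1)$ is a function with
$$\varphi\in L^\infty(0,T_1;H^1(\Omega))\cap W^{1,\infty}(0,T_1;H^{-1}(\Omega)),$$
$$|\varphi|<1\ \text{ a.e.},\qquad f(\varphi)\in L^1(\Omega\times(0,T_1)),$$
that satisfies (1.1) in distributions, as well as (1.2). The initial conditions are meaningful, since the equation implies
$$\varphi\in W^{2,1}(0,T_1;H^{-4}(\Omega))\subset C^1([0,T_1];H^{-4}(\Omega)).\tag{2.7}$$
The *energy inequality* is the requirement that, for almost every $t$,
$$\mathcal E(t)+\int_0^t\|\partial_t\varphi\|_*^2\le\mathcal E(0),\qquad \mathcal E=\frac\varepsilon2\|\partial_t\varphi\|_*^2+\frac12\|\nabla\varphi\|^2+\int_\Omega F(\varphi).\tag{2.8}$$

**Theorem 2.3.** *Take the data of Theorem 2.2 for a set $K$ with nonempty interior, and let $T_1>T$. Then no weak solution on $(0,T_1)$ satisfies (2.8). If $d=1$, there is no weak solution on $(0,T_1)$ at all.*

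This does not exclude solutions in a relaxed sense such as that of [19]. The proof shows that no continuation with $\varphi\le1$ can have a velocity that is continuous at $T$, even in the sense of distributions.

We now collect the tools. Let $g$ be smooth on a compact interval containing the range of $u$, and let $k\ge1$ be an integer. The Moser inequalities on the torus (see [21, Ch. 13]) read
$$\|D^kg(u)\|\le C\|D^ku\|,\qquad \|uv\|_k\le C\big(\|u\|_\infty\|v\|_k+\|u\|_k\|v\|_\infty\big).\tag{2.9}$$
We also use interpolation on a unit ball $\mathbb B$. For $i<n$,
$$\|D^iu\|_{H^{n-i}(\mathbb B)}\le C\big(\|D^iu\|_{L^\infty(\mathbb B)}+\|D^nu\|_{L^2(\mathbb B)}\big).\tag{2.10}$$
By Sobolev's embedding, the right-hand side bounds $D^ju$ in $L^\infty(\mathbb B)$ for $i\le j\le n-2$.

Given $\delta\in(0,1]$, set $\rho(x,t)=1-\varphi(x,\delta\sqrt\varepsilon\,t)$ and $\beta=\varepsilon^{-1/2}$. Then (1.1) becomes
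$$L\rho=\theta\delta^2\Delta\big(\log\rho+h(\rho)\big),\qquad L=\partial_t^2+\beta\delta(1-\alpha\Delta)\partial_t+\delta^2\Delta^2,\tag{2.11}$$
where $h(\rho)=-\log(2-\rho)+\theta_0(1-\rho)/\theta$ is smooth for $\rho<2$. Testing each Fourier mode of $Lw$ with the corresponding mode of $\partial_tw$ gives, on bounded time intervals,
$$\mathcal N_k(t)\le C\Big(\mathcal N_k(0)+\int_0^t\|Lw\|_k\Big),\qquad \mathcal N_k=\|\partial_tw\|_k+\|w\|_k+\delta\|w\|_{k+2}.\tag{2.12}$$
Here $C$ is independent of $\delta$ and of $k\in\mathbb R$. If $\alpha=0$, the estimate also holds with $-\beta$ in place of $\beta$.

By (2.9), (2.12) and the contraction principle, (2.11) is locally well posed in $H^{k+2}\times H^k$ for integers $k\ge2$ and data with $0<\rho<2$. The first bound in (2.9) is linear in the highest norm. Hence, by Gronwall's lemma, the solution continues and keeps its regularity as long as $\rho$ stays in a compact subset of $(0,2)$.

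In what follows, $c$ and $C$ are positive constants that may vary from one occurrence to the next. They depend only on the coefficients and on the functions and sets fixed in the theorem being proved. In particular, they do not depend on $\delta$ or on the parameters $\kappa,\tau_0,S$ introduced below. The same applies to $O(\cdot)$. Differential inequalities for norms are understood almost everywhere.

## 3. Stable loss of separation

In this section and the next, $d\le2$ and $t$ is the time variable of (2.11).

**The initial phase.** Fix a small $\tau_0>0$ and put $t_0=1-\tau_0$. The data are $(1-\varphi_0,-\psi)$. On $[0,t_0]$, the function $1-\varphi_0-t\psi$ takes values in a compact subset of $(0,2)$. As long as $\rho$ stays in a slightly larger compact set, (2.9), (2.12) and Gronwall's lemma bound every $\mathcal N_k$ for $w=\rho$, uniformly in $\delta$. The equation then bounds $\|\partial_t^2\rho\|_k$ by $\delta$ times a constant depending on $k$ and $\tau_0$.

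Consequently, if $\delta$ is small in terms of $\tau_0$, the solution reaches $t_0$ and
$$\|\rho(t_0)-(1-\varphi_0-\psi)-\tau_0\psi\|_{14}+\|\partial_t\rho(t_0)+\psi\|_{12}<\tau_0^2.\tag{3.1}$$
By continuous dependence, (3.1) persists for nearby data. It is the only information on the data that we use from now on.

**Similarity variables.** By (2.1), (2.2) and (3.1), $\rho(t_0)$ has a unique, nondegenerate minimum at $x_0+O(\tau_0)$. We continue it as a curve $x_*(t)$ of critical points. Evaluating at $x_*(t)$, we define
$$\lambda=\rho,\qquad v=-\partial_t\rho,\qquad\tau=\frac\lambda v,\qquad A=\frac1d(\Delta\rho+\tau\Delta\partial_t\rho),\qquad\ell=\Big(\frac\lambda A\Big)^{1/2}.$$
The new time $s$ is given by $ds=dt/\tau$ and $s(t_0)=0$. A prime denotes $d/ds$, and $\lambda_0,A_0,\ell_0,a_0$ denote values at $s=0$. Since $d\lambda/dt=-v$, we have $\lambda=\lambda_0e^{-s}$. We write
$$\rho=\lambda W(z,s),\qquad\partial_t\rho=vV(z,s),\qquad z=\frac{x-x_*}\ell .$$
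The functions $W$ and $V$ are periodic in $z$. Unless stated otherwise, $z$ ranges over the period cube centered at the origin, and norms and integrals refer to this cube.

Further, we set
$$a=\frac{\theta\delta^2A}{v^2},\qquad\eta=\frac{\delta A}v,\qquad\nu=-\frac{v'}v,\qquad\sigma=-\frac{\ell'}\ell,\qquad p=\frac{x_*'}\ell .$$
These definitions imply
$$\eta^2=\frac{aA}\theta,\qquad\frac{A'}A=2\sigma-1,\qquad\frac{a'}a=2\sigma-1+2\nu,\qquad\frac{\eta'}\eta=2\sigma-1+\nu.\tag{3.2}$$
The derivative in $s$ at fixed $x$ is $\mathcal T=\partial_s+(\sigma z-p)\cdot\nabla$. It satisfies $\mathcal TD^j=D^j\mathcal T-j\sigma D^j$. Equation (2.11) takes the form
$$\mathcal TW=W+V,\qquad\mathcal TV=\nu V+N,\tag{3.3}$$
$$N=a\Delta\big(\log W+h(\lambda W)\big)-\eta^2\Delta^2W+\beta\eta\,(\alpha\Delta V-\ell^2V).\tag{3.4}$$
At $z=0$ we have
$$W=1,\qquad\nabla W=0,\qquad V=-1,\qquad\operatorname{tr}M=d,\quad\text{where }M:=D^2(W+V)(0).\tag{3.5}$$

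**The continuity argument.** With $\partial$ ranging over the derivatives of order $12$, define
$$E=\sum_\partial\int\Big(|\partial V|^2+|\partial W|^2+\frac aW|\nabla\partial W|^2+\eta^2|\Delta\partial W|^2\Big),$$
$$\mathcal R=E^{1/2}+\|DV\|_\infty+c_*\|D^3W\|_\infty .$$
The absolute constant $c_*>0$ is chosen, by (2.10), so that for $n\in\{6,12\}$
$$c_*\|D^3u\|_{L^\infty(\mathbb B)}\le\tfrac18\big(\|Du\|_{L^\infty(\mathbb B)}+\|D^nu\|_{L^2(\mathbb B)}\big).\tag{3.6}$$

From (3.1) we obtain
$$\lambda_0=\tau_0\psi(x_0)+O(\tau_0^2),\qquad v(0)=\psi(x_0)+O(\tau_0),\qquad A_0M(0)=H+O(\tau_0),\tag{3.7}$$
where $\psi(x_0)=1-\varphi_0(x_0)>0$. Thus $\ell_0^2$ is comparable to $\tau_0$, and $a_0$ to $\delta^2$. Moreover, $\rho(x,t_0)\ge\lambda_0+c\operatorname{dist}(x,x_*)^2$. Hence there are $c_0\in(0,\frac14]$ and $C_0\ge2$, independent of $\tau_0$ and $\delta$, such that at $s=0$
$$M\ge2c_0I,\quad W\ge1+\frac{c_0}4|z|^2,\quad|V|\le C_0,\quad\rho\le2-2c_0,\quad\mathcal R\le C\ell_0.\tag{3.8}$$
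The last bound follows from (3.1) by scaling.

We will choose first a small $\kappa>0$, then $\tau_0$, and finally $\delta$, always with $\ell_0+\sqrt{a_0}\le\kappa^2$. Suppose that on an interval $[0,S]$
$$\begin{gathered}\mathcal R\le\kappa,\qquad a\le2a_0,\qquad A\le3A_0,\qquad\ell\le2\ell_0,\qquad M\ge c_0I,\\ W\ge\frac12+\frac{c_0}{128}|z|^2,\qquad\rho\le2-c_0.\end{gathered}\tag{3.9}$$
Our aim is to show that all these inequalities are then strict.

**Pointwise bounds.** By (3.2), $\eta\le C\sqrt a$. By (2.10),
$$\|D^jW\|_\infty\le C\mathcal R\quad(3\le j\le10),\qquad\|D^jV\|_\infty\le C\mathcal R\quad(1\le j\le10),\tag{3.10}$$
and $D^{11}W$ is bounded in $L^2$ on every unit ball. In view of (3.5), $|D^2W|\le C\langle z\rangle$ on all of $\mathbb R^d$.

Apply Taylor's formula to the positive function $W$, with a step of length $\langle z\rangle^{1/2}$ in the direction $-\nabla W(z)$. This gives $\langle z\rangle^{1/2}|\nabla W|\le W+C\langle z\rangle^2\le CW$. Therefore
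$$\frac{|DW|}W\le C\langle z\rangle^{-1/2},\qquad\frac{|D^2W|}W\le C\langle z\rangle^{-1},\qquad\frac{|D^jW|}W\le C\langle z\rangle^{-2}\quad(3\le j\le10).\tag{3.11}$$
The chain rule and the bound $|V|\le1+\kappa|z|$ now yield
$$|D^j\log W|\le C,\quad|D^jh(\lambda W)|\le C\lambda W\le C\quad(1\le j\le10),\qquad|V|\le3W.\tag{3.12}$$

**Equations for the parameters.** Differentiating (3.3) at the origin and using (3.5), we find
$$D^2W(0)\,p=-\nabla V(0),\qquad\nu=N(0)+p\cdot\nabla V(0),\tag{3.13}$$
$$M'=(1-2\sigma)M+D^2N(0)+\nu D^2V(0)+p\cdot\nabla D^2(W+V)(0).\tag{3.14}$$
Put $P=D^2W(0)=M+O(\mathcal R)$. Then $|p|\le C\mathcal R$. The expansion $\log W=W-1-\frac18(z\cdot Pz)^2+O(|z|^5)$ gives
$$\Delta\log W(0)=\operatorname{tr}P,\qquad D^2\Delta\log W(0)=D^2\Delta W(0)-2P^2-(\operatorname{tr}P)P.\tag{3.15}$$
Set $r=(\sqrt a+\mathcal R)(\mathcal R+\ell)$. Since $\lambda\le C\ell^2$, the remaining terms of (3.4) contribute $O(r)$ to $N(0)$ and $D^2N(0)$. We obtain
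$$\nu=da+O(r),\qquad M'=(1-2\sigma)M-a(2M^2+dM)+O(r).\tag{3.16}$$
Taking the trace,
$$2\sigma-1=-a\Big(d+\frac2d\operatorname{tr}M^2\Big)+O(r).\tag{3.17}$$
In particular,
$$|p|+|\nu|+|\sigma-\tfrac12|+|a'/a|+|\eta'/\eta|\le C\kappa.\tag{3.18}$$

**First a priori estimate.** We start with a computation that will be used twice. Let $n\ge6$, and suppose that
$$\mathcal Tw=(1-n\sigma)w+y+g_1,\qquad\mathcal Ty=(\nu-n\sigma)y+a\operatorname{div}(W^{-1}\nabla w)+g_2 .$$
Then $u=y^2+w^2+aW^{-1}|\nabla w|^2$ satisfies
$$\tfrac12(\mathcal T+d\sigma)u\le-\tfrac34u+a\operatorname{div}(W^{-1}y\nabla w)+yg_2+wg_1+aW^{-1}\nabla w\cdot\nabla g_1.\tag{3.19}$$
Indeed, after using $wy\le\frac12(w^2+y^2)$, the coefficients of the three parts of $u$ are $d\sigma/2$ plus, respectively,
$$\nu-n\sigma+\tfrac12,\qquad\tfrac32-n\sigma,\qquad1-(n+1)\sigma+\frac{a'}{2a}-\frac12\Big(1+\frac VW\Big).$$
By (3.12) and (3.18), each of the three sums is at most $-1+C\kappa$.

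We apply (3.19) with $n=12$, $w=\partial W$, $y=\partial V$, $g_1=0$ and
$$g_2=-\eta^2\Delta^2w+\beta\eta(\alpha\Delta y-\ell^2y)+aG+a\,\partial\Delta h(\lambda W),$$
where $G=\partial\Delta\log W-\operatorname{div}(W^{-1}\nabla w)$. To this we add
$$\tfrac12(\mathcal T+d\sigma)\big(\eta^2|\Delta w|^2\big)\le-\tfrac34\eta^2|\Delta w|^2+\eta^2\Delta w\,\Delta y .$$
For periodic $u$ we have $(\int u)'=\int(\mathcal T+d\sigma)u$. Upon integration, the two cross terms containing $\eta^2$ cancel, and the terms containing $\beta$ are nonpositive. It remains to estimate the last two terms of $g_2$.

The first inequality in (2.9), applied to $\rho$ and rescaled, gives
$$a\|\partial\Delta h(\lambda W)\|\le Ca\lambda\|D^{14}W\|\le C\eta\ell^2E^{1/2},$$
because $a\lambda=\theta\eta^2\ell^2$.

The function $G$ is a linear combination of products $\prod_i(D^{j_i}W/W)$ with $1\le j_i\le13$ and $\sum j_i=14$. If all $j_i\le10$, then (3.11) bounds the product by $C\langle z\rangle^{-2}$, which is square integrable. Otherwise exactly one factor has order $11$, $12$ or $13$, and the others are bounded. For orders $11$ and $12$, that factor is bounded in $L^2$, by the uniform local bounds and $W^{-1}\le C\langle z\rangle^{-2}$. For order $13$, its norm is at most $Ca^{-1/2}E^{1/2}$. Hence $a\|G\|\le Ca+C\sqrt a\,E^{1/2}$, and we conclude that
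$$(E^{1/2})'\le-\tfrac12E^{1/2}+Ca.\tag{3.20}$$

**Second a priori estimate.** From (3.3),
$$\mathcal TDV=(\nu-\sigma)DV+DN,\qquad\mathcal TD^3W=(1-3\sigma)D^3W+D^3V.$$
Both coefficients equal $-\frac12+O(\kappa)$. Also, $\|DN\|_\infty\le Ca+C\eta\mathcal R$ by (3.10) and (3.12). We integrate at fixed $x$, add (3.20), and absorb $c_*\|D^3V\|_\infty$ by means of (3.6). The result is
$$\mathcal R'\le-\tfrac14\mathcal R+Ca.$$
Set $\omega(s)=\ell_0e^{-s/4}$. Since $|a'|\le a/8$ and $\sigma\ge\frac14$, we infer that
$$\mathcal R\le C(a+\omega),\qquad\ell\le\omega,\qquad r\le C(a^{3/2}+\omega).\tag{3.21}$$
This improves the bounds on $\mathcal R$ and $\ell$ in (3.9).

**Consequences.** By (3.2), (3.16), (3.17) and (3.21), both $A'/A$ and $v'/v$ are at most $C\omega$. As $\int_0^\infty\omega=4\ell_0$, the function $v$ is bounded and
$$A(s)\le2A(s_1)\qquad\text{for }0\le s_1\le s\le S.\tag{3.22}$$

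If $d=1$, then $M=1$ and
$$\nu=a+O(r),\qquad\frac{A'}A=-3a+O(r),\qquad\frac{a'}a=-a+O(r).\tag{3.23}$$

If $d=2$, write $M=I+B$. The symmetric matrix $B$ has eigenvalues $\pm b$ with $0\le b\le1-c_0$, and $B^2=b^2I$. Then
$$B'=-2a(1-b^2)B+O(r),\qquad\frac{a'}a=-2ab^2+O(r),\qquad\frac{\eta'}\eta=-2a(1+b^2)+O(r).\tag{3.24}$$
It follows that $b'\le C\omega$ wherever $b\ge C\sqrt{a_0}$. Therefore
$$b\le\max\{b(0),C\sqrt{a_0}\}+C\ell_0\le1-\tfrac32c_0 .$$
The bounds on $A$ and $M$ are thus improved in both dimensions.

**Third a priori estimate.** By (3.3), (3.10) and (3.12), $\mathcal T|V|\le\frac14|V|+1$. Also, $\mathcal T\rho=\lambda V$. Fix $x$, and denote its similarity coordinate by $z(s)$. If $|V|\le C_0$ at $(z(s_1),s_1)$, then for $s\ge s_1$
$$|\mathcal T\rho|\le(C_0+4)\lambda(s_1)e^{-3(s-s_1)/4},\qquad|\rho(x,s)-\rho(x,s_1)|\le\tfrac43(C_0+4)\lambda(s_1).\tag{3.25}$$
The choice $s_1=0$ improves the upper bound on $\rho$.

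Next, fix $Z\ge1$ with $c_0Z^2/8\ge\frac43(C_0+4)$. For small $\kappa$, Taylor's formula gives
$$W\ge1+\frac{c_0}4|z|^2\quad\text{and}\quad|V|\le C_0\tag{3.26}$$
whenever $|z|\le Z$. Suppose that $|z(s)|>Z$. Let $s_1$ be the last earlier time at which $|z(s_1)|=Z$, or $s_1=0$ if there is none. In both cases $z_1=z(s_1)$ satisfies $|z_1|\ge Z$, and (3.26) holds at $(z_1,s_1)$. So (3.25) implies
$$\rho(x,s)\ge\lambda(s_1)\Big(1+\frac{c_0}8|z_1|^2\Big).\tag{3.27}$$
The center moves by at most $\int_{s_1}^s|p|\ell\le\ell(s_1)$. Hence $\ell(s)|z(s)|\le2\ell(s_1)|z_1|$. Dividing (3.27) by $\lambda(s)$ and using (3.22), we arrive at
$$W\ge1+\frac{c_0}{32}\frac{A(s_1)}{A(s)}|z|^2\ge1+\frac{c_0}{64}|z|^2.\tag{3.28}$$

**Conclusion.** We have improved every inequality in (3.9) except the one for $a$. Assume for a moment that
$$a\le\tfrac32a_0\quad\text{on }[0,S].\tag{3.29}$$
On bounded intervals of $s$, the quantities $\lambda$, $v$, $A$ and $P$ are bounded away from zero, and $\rho$ stays in a compact subset of $(0,2)$. The solution and the parameters can therefore be continued, and all our estimates hold for $0\le s<\infty$.

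Since $\tau'/\tau=\nu-1$, the corresponding final time $T=t_0+\int_0^\infty\tau\,ds$ is finite. By (3.25), $\rho$ converges uniformly to a function $\rho(T)<2$. By (3.26) and (3.28), $x_*$ is the unique minimum point. It converges to a point $x_T$, at which $\rho(T)$ vanishes. For $x\ne x_T$ we have $|z(s)|\to\infty$, so (3.27) holds with a fixed $s_1$ and gives $\rho(x,T)>0$. The assertion on $\mu$ follows because $v$ and $\Delta\rho(x_*)=A\operatorname{tr}P$ are bounded.

Now let $d=1$. By (3.23), $a'/a\le C\omega$, which proves (3.29). Moreover,
$$(1/a)'=1+O(\sqrt a+\omega/a),$$
and $\omega/a$ is integrable because $a\ge a_0e^{-s/8}$. Hence $a\to0$, and then $a\sim1/s$. By (3.21), $r$ is integrable, so (3.23) shows that $v/a$ and $A/a^3$ have positive limits.

Since $\nu\to0$, we have $T-t\sim\tau$ and $s\sim|\log(T-t)|$. The identities $\lambda=v\tau$ and $\ell^2=\lambda/A$ give the rates in (i). Finally, $\mathcal R\to0$ and (3.5) give (2.4). Returning to the original time only changes $c_1$ and $c_2$. This proves Theorem 2.1 for $d=1$.

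## 4. The two-dimensional case

For $d=2$ the parameter $a$ does not decay, and the bound (3.21) for $r$ is no longer integrable. To prove (3.29), we compare the solution with the profiles (2.3).

**The profiles.** For small $\gamma\ge0$, set $J=1-1/\Pi$, $\Lambda=1-\gamma J$, and
$$\bar W=\Pi^{1+\gamma},\qquad\bar V=-\frac{\Pi^\gamma}\Lambda,\qquad\bar\sigma=\frac{1-\gamma}{2(1+\gamma)},\qquad\bar\nu=\frac\gamma{1+\gamma}.$$
From (2.3) we obtain $z\cdot\nabla\Pi=2\Pi J/\Lambda$ and $z\cdot\nabla J=2J(1-J)/\Lambda$. On radial functions in the plane, $\Delta=|z|^{-2}(z\cdot\nabla)^2$. Therefore
$$\bar\sigma z\cdot\nabla\bar W=\frac{(1-\gamma)J}\Lambda\bar W=\bar W+\bar V,$$
$$\bar\sigma z\cdot\nabla\bar V-\bar\nu\bar V=\frac\gamma{1+\gamma}\frac{\Pi^{\gamma-2}}{\Lambda^3},\qquad\Delta\log\bar W=\frac{2(1+\gamma)}{1-\gamma}\frac{\Pi^{\gamma-2}}{\Lambda^3}.$$
We parametrize the profiles smoothly by $a$ through
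$$a=\frac{\gamma(1-\gamma)}{2(1+\gamma)^2}.\tag{4.1}$$
They then solve
$$\bar\sigma z\cdot\nabla\bar W=\bar W+\bar V,\qquad\bar\sigma z\cdot\nabla\bar V=\bar\nu\bar V+a\Delta\log\bar W,\tag{4.2}$$
and satisfy (3.5) with $M=I$. With $\xi=(1+\gamma)/(1-\gamma)$, we also have
$$D^2\bar W(0)=\xi I,\qquad1-2\bar\sigma=2\bar\nu=4a\xi.\tag{4.3}$$
On the closed unit disc $\mathbb D$ the profiles are smooth in $(a,z)$, up to $a=0$. In every $C^k(\mathbb D)$,
$$\bar W=1+\tfrac12|z|^2+O(a),\qquad\bar V=-1+O(a).\tag{4.4}$$

**Relaxation of the Hessian.** We keep the assumptions (3.9) and put $s_*=a_0^{-5/4}$. By (3.24), the logarithmic derivative of $a\sqrt{1-b^2}$ is $O(r)$. By (3.21), the integral of $r$ up to $\min\{S,s_*\}$ is $O(a_0^{1/4}+\ell_0)$. On this interval we thus have
$$a\le\tfrac54a_0,\qquad a\sqrt{1-b^2}=a_0\sqrt{\det M(0)}\,\big(1+O(a_0^{1/4}+\ell_0)\big).\tag{4.5}$$
In particular, $a\ge ca_0$. If $S\le s_*$, then (3.29) is proved.

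Otherwise, let $[s_*,S_1]\subset[s_*,S]$ be the maximal interval on which $a\ge a(s_*)/2$. On $[0,S_1]$, (3.24) gives
$$b'\le-ca_0b+C(a_0^{3/2}+\omega),\qquad\eta'/\eta\le-ca_0+C\omega .$$
Since $a_0s_*=a_0^{-1/4}$, for small $\delta$ we obtain on $[s_*,S_1]$
$$b\le C\sqrt{a_0},\qquad\mathcal R+|\nu|\le Ca,\qquad q:=\eta+\omega\le a_0^3e^{-ca_0(s-s_*)}.\tag{4.6}$$
Furthermore, (3.10) and (3.12) show that
$$\|N-a\Delta\log W\|_{C^6(\mathbb D)}\le Cq.\tag{4.7}$$

**Comparison of the parameters.** We now work on $\mathbb D\times[s_*,S_1]$ and evaluate the profiles at $a(s)$. Set $X=W-\bar W$ and $Y=V-\bar V$. With $\partial$ ranging over the derivatives of order $6$, define
$$\tilde E=\sum_\partial\int_{\mathbb D}\Big(|\partial Y|^2+|\partial X|^2+\frac aW|\nabla\partial X|^2\Big),$$
$$\mathcal S=\tilde E^{1/2}+\|DY\|_{L^\infty(\mathbb D)}+c_*\|D^3X\|_{L^\infty(\mathbb D)}.$$
At the origin, $X$, $\nabla X$ and $Y$ vanish, and $D^2(X+Y)=B$. So (2.10) yields
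$$\|Y\|_{C^4(\mathbb D)}+|D^4X(0)|\le C\mathcal S,\qquad\|X\|_{H^6(\mathbb D)}\le C(\mathcal S+b),\qquad P=\xi I+B+O(\mathcal S).\tag{4.8}$$
Since $\nabla V(0)=\nabla Y(0)$, we deduce from (3.13), (3.15), (4.3), (4.6) and (4.7) that
$$|p|\le C\mathcal S,\qquad|\nu-\bar\nu|\le C(a\mathcal S+q).\tag{4.9}$$

By (4.2), the profiles satisfy the stationary version of (3.14), namely
$$0=(1-2\bar\sigma)I+aD^2\Delta\log\bar W(0)+\bar\nu D^2\bar V(0).$$
We subtract this from (3.14). By (3.15) and (4.8),
$$D^2\Delta(\log W-\log\bar W)(0)=-6\xi B-2b^2I+O(\mathcal S).$$
The last term in (3.14) is $O(\mathcal S\mathcal R)=O(a\mathcal S)$. Using (4.3), we find
$$B'=-2(\sigma-\bar\sigma)(I+B)-2a\xi B-2ab^2I+O(a\mathcal S+q).$$
The trace and the trace-free part of this identity give, in turn,
$$\sigma-\bar\sigma=-ab^2+O(a\mathcal S+q),\qquad b'\le-ab+C(a\mathcal S+q).\tag{4.10}$$
Finally, the exact relation $2\bar\sigma-1+2\bar\nu=0$ and (3.2) imply
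$$|a'/a|\le2|\sigma-\bar\sigma|+2|\nu-\bar\nu|\le Ca(b+\mathcal S)+Cq.\tag{4.11}$$
Unlike (3.24), this estimate contains no error term that depends on $a$ alone.

**The local estimate.** Subtracting (4.2) from (3.3), we obtain
$$\mathcal TX=X+Y+\Phi_1,$$
$$\mathcal TY=\nu Y+a\Delta(\log W-\log\bar W)+(N-a\Delta\log W)+\Phi_2,$$
where
$$\Phi_1=-a'\partial_a\bar W-\big((\sigma-\bar\sigma)z-p\big)\cdot\nabla\bar W,$$
$$\Phi_2=(\nu-\bar\nu)\bar V-a'\partial_a\bar V-\big((\sigma-\bar\sigma)z-p\big)\cdot\nabla\bar V .$$
By (4.4) and (4.9)–(4.11), the derivatives of $\Phi_1$ of orders $3$ to $7$ are $O(a(b+\mathcal S)+q)$. The same holds for the derivatives of $\Phi_2$ of orders $1$ to $6$.

From the identity
$$\nabla(\log W-\log\bar W)=\frac{\nabla X}W-\frac{\nabla\bar W}{W\bar W}X$$
and the Leibniz rule, we get
$$a\big\|\partial\Delta(\log W-\log\bar W)-\operatorname{div}(W^{-1}\nabla\partial X)\big\|_{L^2(\mathbb D)}\le Ca\|X\|_{H^7(\mathbb D)}\le C\sqrt a\,\mathcal S+Cab.$$

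We now apply (3.19) with $n=6$, $w=\partial X$ and $y=\partial Y$. On the disc,
$$\Big(\int_{\mathbb D}u\Big)'=\int_{\mathbb D}(\mathcal T+2\sigma)u-\int_{\partial\mathbb D}(\sigma-p\cdot z)u .$$
Here $\sigma-p\cdot z\ge\frac13$. The boundary flux produced by the divergence in (3.19) is at most $C\sqrt a\,u$ pointwise, so it is absorbed. Thus
$$(\tilde E^{1/2})'\le-\tfrac34\tilde E^{1/2}+C(\sqrt a\,\mathcal S+ab+q).$$

The characteristics of $\mathcal T$ leave $\mathbb D$ through its boundary. We may therefore estimate $DY$ and $D^3X$ in $L^\infty(\mathbb D)$ as in the second a priori estimate. The damping coefficients are again $\nu-\sigma$ and $1-3\sigma$. The term $D^3Y$ is absorbed by (3.6), and all other sources are $O(a(b+\mathcal S)+q)$. Adding the three inequalities, we conclude that
$$\mathcal S'\le-\tfrac14\mathcal S+C(ab+q).\tag{4.12}$$

**Conclusion.** Recall that $ca_0\le a\le2a_0$. For a sufficiently large constant $C_1$ and small $\delta$, (4.10) and (4.12) yield
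$$(b+C_1a_0\mathcal S)'\le-ca_0(b+\mathcal S)+Cq.\tag{4.13}$$
We integrate, using (4.6) and $\mathcal S(s_*)\le C$, and insert the result in (4.11). This gives
$$\int_{s_*}^{S_1}\frac{|a'|}a\,ds\le C\sqrt{a_0}.\tag{4.14}$$
Hence $S_1=S$, and (3.29) follows from (4.5). By the conclusion of Section 3, all estimates extend to $s=\infty$.

By (4.13), $b$ and $\mathcal S$ decay exponentially. By (4.11), $a$ converges exponentially to some $a_\infty>0$. Let $\gamma$ correspond to $a_\infty$ through (4.1). Then (4.8) gives (2.4), and $\nu$ and $\sigma$ converge exponentially to the corresponding $\bar\nu$ and $\bar\sigma$.

It follows that $\tau$ and $T-t$ are asymptotic to positive multiples of $e^{-s/(1+\gamma)}$, and $\ell$ to a positive multiple of $e^{-\bar\sigma s}$. Since $\lambda=\lambda_0e^{-s}$, the rates in (ii) follow.

Finally, (3.7), (4.1), (4.5), (4.6) and (4.14) imply
$$\gamma=\frac{2\theta\sqrt{\det H}}{\psi(x_0)^2}\,\delta^2\Big(1+O\big(\tau_0^{1/2}+\delta^{1/2}\big)\Big).$$
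The exponent $\gamma$ is determined by the solution and does not depend on the choice of $\tau_0$. Letting first $\delta\to0$ and then $\tau_0\to0$, we obtain (2.5). The proof of Theorem 2.1 is complete. ∎

## 5. Proof of Theorem 2.2

We construct the solution backward from the contact time. Put $T=\delta\sqrt\varepsilon$ and $\rho(x,t)=1-\varphi(x,T(1-t))$. On $(0,1]$, the function $\rho$ has to solve (2.11), where now
$$L=\partial_t^2-\beta\delta\,\partial_t+\delta^2\Delta^2 .$$

**An approximate solution.** Choose a smooth $\zeta\ge0$ whose zero set is $K$, and set $g=m_1e^{-m_2/\zeta}$, extended by zero on $K$. As $m_2\downarrow0$, the integral of the exponential tends to $1-|K|$. By the assumption on $|K|$, we can fix $m_2>0$ and $m_1\in(0,2)$ such that $\int_\Omega g=\int_\Omega(1-\varphi_*)$. Differentiation gives
$$|D^jg|\le C_j\,g\,(1+|\log g|)^{2j}.\tag{5.1}$$
Define
$$\rho^0=(1-\chi)g+\chi\,(1-\varphi_*),\qquad\chi(t)=\frac{e^{\beta\delta t}-1}{e^{\beta\delta}-1}.$$
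Then $L\rho^0=\delta^2\Delta^2\rho^0$, the mean of $\rho^0$ is constant, and $c(g+t)\le\rho^0\le2-c$. By (5.1), $|D^j\rho^0|/\rho^0\le C_j(1+|\log t|)^{2j}$. Hence, for $j\ge1$,
$$\frac1{\rho^0}\le\frac Ct,\qquad\Big|D^j\frac1{\rho^0}\Big|\le C_jt^{-5/4},\qquad|D^j\log\rho^0|\le C_jt^{-1/4}.\tag{5.2}$$
The last bound is integrable in time for every $j$. This is the reason for choosing $g$ flat on $K$.

**The fixed point problem.** We look for $\rho=\rho^0+w$, with $w(0)=\partial_tw(0)=0$ and
$$Lw=\mathcal G(w):=\delta^2\Delta\big(\theta\log(\rho^0+w)+\theta h(\rho^0+w)-\Delta\rho^0\big).$$
Let $k\ge2$ be even and $t_1\in(0,1]$. On $C([0,t_1];H^{k+2})\cap C^1([0,t_1];H^k)$ we consider
$$[w]_k=\sup_{0<t\le t_1}t^{-1/2}\big(\|w\|_{k+2}+\delta^{-1}\|\partial_tw\|_k\big),$$
and we work in the complete set $\{[w]_k\le1\}$. In this section, constants without the subscript $k$ are independent of $k$.

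Integration in time and interpolation give $\|w\|_k\le\delta t^{3/2}[w]_k$ and $\|w\|_{k+1}\le t[w]_k$. Put $u=w/\rho^0$, and apply the Leibniz rule to the differential operator $(1-\Delta)^{(k+2)/2}$. With (5.2), we obtain
$$\|u\|_\infty\le C\delta t^{1/2}[w]_k,\qquad\|u\|_{k+2}\le\big(Ct^{-1/2}+C_kt^{-1/4}\big)[w]_k.\tag{5.3}$$
In particular, $|u|\le\frac12$ and $\rho^0+w\le2-c$ for small $\delta$, independently of $k$.

Write $\log(\rho^0+w)=\log\rho^0+u+Q(u)$, where $Q(u)=\log(1+u)-u$. Since $Q'(0)=0$, (2.9) yields
$$\|Q(u_1)-Q(u_2)\|_{k+2}\le C_k\max_i\big(\|u_i\|_\infty\|u_1-u_2\|_{k+2}+\|u_i\|_{k+2}\|u_1-u_2\|_\infty\big).$$
By (5.3), this is at most $C_k[w_1-w_2]_k$. The term containing $h$ obeys the same bound. Consequently,
$$\|\mathcal G(0)\|_k\le C_k\delta^2t^{-1/4},\qquad\|\mathcal G(w_1)-\mathcal G(w_2)\|_k\le\delta^2\big(Ct^{-1/2}+C_kt^{-1/4}\big)[w_1-w_2]_k .$$
Let $\Gamma w$ be the solution of $L\,\Gamma w=\mathcal G(w)$ with zero data. By (2.12),
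$$[\Gamma0]_k\le C_k\delta\,t_1^{1/4},\qquad[\Gamma w_1-\Gamma w_2]_k\le\delta\big(C+C_kt_1^{1/4}\big)[w_1-w_2]_k.\tag{5.4}$$

**Conclusion.** Fix an even $k_0\ge2$, and take $\delta$ so small that $\delta(C+C_{k_0})\le\frac14$. For $k=k_0$ and $t_1=1$, the map $\Gamma$ is a contraction of the unit ball. Let $w$ be its fixed point.

Keep this $\delta$, and let $k>k_0$ be even. By (5.4), $\Gamma$ is also a contraction of the unit ball of $[\cdot]_k$ on a sufficiently short interval. By uniqueness, its fixed point coincides there with $w$. For $t>0$ the solution takes values in $(0,2)$, so the additional regularity persists up to $t=1$. Thus $w\in C^1([0,1];H^k)$ for every $k$.

The function $w$ has zero mean, so $\int_\Omega\varphi_1=0$. Moreover, $\|\varphi_0-\varphi_*\|_{k_0}=\|w(1)\|_{k_0}\le\delta$. At the contact time,
$$\varphi(T)=1-g,\qquad\partial_t\varphi(T)=T^{-1}\frac{d\chi}{dt}(0)\,(1-\varphi_*-g).$$
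These identities give (2.6). ∎

## 6. Weak–strong uniqueness and nonexistence

We now prove Theorem 2.3. Denote by $\Phi$ the solution of Theorem 2.2, and suppose that $\varphi$ is a weak solution on $(0,T_1)$ with the same data. Both functions have the same constant mean. We first show that $w=\varphi-\Phi$ vanishes on $[0,T']$ for every $T'<T$. In this section, constants may depend on $\Phi$ and $T'$.

**Uniqueness under the energy inequality.** We use the relative energy method [8, 20]. An additional estimate is needed, because $f$ is unbounded whereas $F$ is bounded. Set $f_1(r)=f(r)+\theta_0r$ and
$$\mathcal D=\frac\varepsilon2\|\partial_tw\|_*^2+\frac12\|\nabla w\|^2,\qquad\Xi=\big(f_1(\varphi)-f_1(\Phi)\big)w\ge2\theta w^2 .$$
We note that
$$\|w(t)\|_*^2\le C\int_0^t\mathcal D,\qquad\|w\|^2\le\|w\|_*\|\nabla w\|.\tag{6.1}$$

For smooth $\zeta$ with zero spatial mean, the difference of the two equations gives
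$$\varepsilon(\partial_tw,\zeta)_*(t)+\int_0^t\Big((\partial_tw,\zeta-\varepsilon\partial_t\zeta)_*+\int_\Omega\nabla w\cdot\nabla\zeta+\int_\Omega\big(f(\varphi)-f(\Phi)\big)\zeta\Big)=0.\tag{6.2}$$
Spatial mollifications of $w$ are also admissible in (6.2). They are bounded by $2$ and converge almost everywhere. Since $f(\varphi)\in L^1$, we may pass to the limit and take $\zeta=w$. With (6.1), this yields
$$\int_0^t\!\!\int_\Omega\Xi\le C\,\mathcal D(t)^{1/2}\|w(t)\|_*+C\int_0^t\mathcal D.\tag{6.3}$$

Next, consider
$$\mathcal I=\varepsilon(\partial_tw,\partial_t\Phi)_*+\int_\Omega\big(\nabla w\cdot\nabla\Phi+f(\Phi)w\big).$$
Using (6.2) with $\zeta=\partial_t\Phi$, together with the equation for $\Phi$, we find
$$\frac{d\mathcal I}{dt}=-2(\partial_tw,\partial_t\Phi)_*-\int_\Omega R\,\partial_t\Phi,\qquad R=f(\varphi)-f(\Phi)-f'(\Phi)w .$$
We subtract from (2.8) the energy identity for $\Phi$ and the integral of this relation. For almost every $t$, the result is
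$$\mathcal D(t)+\int_\Omega\big(F(\varphi)-F(\Phi)-f(\Phi)w\big)(t)+\int_0^t\|\partial_tw\|_*^2\le\int_0^t\!\!\int_\Omega R\,\partial_t\Phi.\tag{6.4}$$
The second term is at least $-C\|w(t)\|^2$.

We claim that $|R|\le C\,\Xi$. Choose $c>0$ with $|\Phi|\le1-2c$ on $[0,T']$. Where $|w|\le c$, Taylor's formula gives $|R|\le Cw^2\le C\,\Xi$. Elsewhere,
$$|R|\le|f_1(\varphi)-f_1(\Phi)|+C|w|\le C\,\Xi .$$
Combining (6.1), (6.3) and (6.4) with Young's inequality, we obtain $\mathcal D(t)\le C\int_0^t\mathcal D$. By Gronwall's lemma, $w=0$.

**Uniqueness in one dimension.** If $d=1$, the regularity required of a weak solution makes it continuous on $\Omega\times[0,T_1]$. Suppose that $\varphi=\Phi$ on $[0,t_*]$ for some $t_*\in[0,T)$. Then both functions stay away from $\pm1$ on a slightly longer interval, and there $\|f(\varphi)-f(\Phi)\|\le C\|w\|$. Estimate (2.12) with $k=-2$ gives $\|w(t)\|\le C\int_0^t\|w\|$. Hence the two solutions agree on the longer interval, and therefore on all of $[0,T)$. No energy inequality has been used.

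**Conclusion.** Take a smooth $\zeta\ge0$, not identically zero, supported in the interior of $K$. By (2.7), the function
$$m(t)=\int_\Omega\zeta\,\big(1-\varphi(t)\big)$$
is of class $C^1$ on $[0,T_1]$, and it is nonnegative. Since $\varphi=\Phi$ on $[0,T)$, (2.6) gives
$$m(T)=0,\qquad\frac{dm}{dt}(T)=-\int_\Omega\zeta\,\partial_t\Phi(T)<0 .$$
Thus $m$ is negative immediately after $T$, which is a contradiction. ∎
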